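\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theor}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{$(22_4)$ and $(26_4)$ configurations from five vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a rule for counting orthogonal pairs in a set of points closed under sign changes.
Applied to one family of five vectors, it proves Cuntz's theorem that geometric $(22_4)$ and $(26_4)$ configurations exist, without a computer.
The same family also contains one of Lu's $(23_4)$ configurations.
\end{abstract}

\maketitle

\section{Counting orthogonal points}

To verify a configuration of $n$ points and $n$ lines from its coordinates, one has to evaluate $n^2$ scalar products. Two familiar devices shorten this task: one can take the lines to be the polars of the points, and one can impose a symmetry. Like Lu \cite{Lu26}, we combine a polarity with the group of sign changes of the coordinates. An incidence between two general orbits then just says that one of three positive numbers is the sum of the other two.

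We use the standard scalar product on $\RR^3$. A finite set $X\subseteq\RR\PP^2$ is \emph{$4$-regular} if each of its points is orthogonal to exactly four points of $X$.

A \emph{triple} is a vector $p=(p_1,p_2,p_3)$ with positive entries. It is \emph{flat} if one entry is the sum of the other two. We write $pq=(p_1q_1,p_2q_2,p_3q_3)$, and $[p]$ for the set of four points $(p_1:\pm p_2:\pm p_3)$. The \emph{ratios} of $p$ are
\[ \rho_1(p)=p_2/p_3,\qquad \rho_2(p)=p_1/p_3,\qquad \rho_3(p)=p_1/p_2. \]
For $r>0$ we also need the pairs of points
\[ N_1(r)=\{(0:1:\pm r)\},\quad N_2(r)=\{(1:0:\pm r)\},\quad N_3(r)=\{(1:\pm r:0)\}. \]

\begin{lemma}\label{count}
Let $p,q$ be triples, possibly equal, and let $r,r'>0$.
\begin{enumerate}
\item[(a)] Each point of $[p]$ is orthogonal to exactly one point of $[q]$ if $pq$ is flat, and to none otherwise.
\item[(b)] If $\rho_k(p)=r$, then each point of $[p]$ is orthogonal to exactly one point of $N_k(r)$, and each point of $N_k(r)$ to exactly two points of $[p]$. Otherwise no point of $[p]$ is orthogonal to a point of $N_k(r)$.
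\item[(c)] Each point of $N_k(r)$ is orthogonal to exactly one point of $N_l(r')$ if $k=l$ and $rr'=1$, and to none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $pq=(x,y,z)$. Up to sign, the four scalar products are $x+y+z$, $-x+y+z$, $x-y+z$ and $x+y-z$. Any two of them have a positive sum, so at most one vanishes. One does vanish precisely when $pq$ is flat.

(b) By symmetry let $k=1$. For signs $\varepsilon,\delta,\delta'$, the scalar product of $(0,1,\varepsilon r)$ and $(p_1,\delta p_2,\delta'p_3)$ vanishes if and only if $p_2=rp_3$ and $\varepsilon\delta\delta'=-1$.

(c) For $k=l$ the scalar products are $1\pm rr'$. For $k\ne l$ they have exactly one nonzero term.
\end{proof}

\begin{propo}\label{crit}
Let $S$ be a set of $m$ pairwise non-proportional triples, and let $r_1,r_2,r_3$ be positive numbers different from $1$. Call $k$ a \emph{mark} of $p\in S$ if $\rho_k(p)=r_k$, and call $q\in S$ a \emph{partner} of $p$ if $pq$ is flat. Assume that each $k\in\{1,2,3\}$ is a mark of exactly two triples, and that for each triple the numbers of partners and of marks add up to four. Then
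\[ X=N_1(r_1)\cup N_2(r_2)\cup N_3(r_3)\cup\bigcup_{p\in S}[p] \]
is a $4$-regular set of $4m+6$ points.
\end{propo}

\begin{proof}
The union is disjoint. By (a) and (b), a point of $[p]$ is orthogonal to one point of $X$ for each partner and one for each mark of $p$, and to no others. By (b) and (c), a point of $N_k(r_k)$ is orthogonal to two points of $X$ for each triple with mark $k$, and to no others.
\end{proof}

\begin{remar}
Here is a reason to expect such sets; it is not used in the proofs. Up to scaling, $m$ triples have $2m$ parameters. Each pair of partners, and each pair of triples sharing a mark, imposes one equation. If no triple is its own partner, these pairs are the $2m$ edges of a $4$-regular multigraph on $S$. So there are as many equations as unknowns.
\end{remar}

\section{$(n_4)$ configurations of lines}

A \emph{geometric $(n_4)$ configuration} consists of $n$ points and $n$ lines of $\RR\PP^2$ such that each of the lines contains exactly four of the points and each of the points lies on exactly four of the lines. A $4$-regular set $X$ of $n$ points gives one: take the $n$ distinct lines $x^\perp$, $x\in X$, and note that $y\in x^\perp$ if and only if $x\in y^\perp$.

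The existence problem was solved in several steps, none of which is used below:
\begin{enumerate}
\item[\cite{Gr06}, \cite{BS13}] There are no such configurations for $n\le 17$, and there are some for every $n\ge18$ outside $\{19,22,23,26,37,43\}$.
\item[\cite{BP15}, \cite{BP16}] The value $19$ is impossible, while $37$ and $43$ occur.
\item[\cite{Cu18}] The values $22$ and $26$ occur. The examples come from a computer search over finite fields and are given as lists of lines over $\QQ(\sqrt{17})$ and over a cubic field. There is also a complex example for $n=23$.
\item[\cite{Lu26}] The value $23$ occurs. (Lu reports that one of the examples was found independently by W.~Strinz.) A computer classification of configurations with a Klein four-group of symmetries gives further examples for $n=22$ and $n=26$, including a $(26_4)$ configuration which is self-polar with respect to a conic without real points.
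\end{enumerate}
Our examples have this symmetry group, so they should occur in Lu's classification, and we do not claim that they are new. What we offer is a short common construction and proof for the following result.

\begin{theor}[Cuntz \cite{Cu18}]\label{main}
Geometric $(22_4)$ and $(26_4)$ configurations exist.
\end{theor}

For $t>1$ and $a,b>0$, put $\alpha=a^2$, $\beta=b^2$ and
\begin{gather*}
A=\Bigl(\frac ta,\frac1b,1\Bigr),\qquad B=\Bigl(\frac1a,\frac tb,1\Bigr),\qquad E=\Bigl(\frac1a,\frac1b,1\Bigr),\\
C=(a,b,t+1),\qquad D=(a,b,t-1).
\end{gather*}
Most of the incidences we need hold for all values of the parameters, since
\begin{equation}\label{always}
\begin{aligned}
AC&=(t,1,t+1), &\qquad AD&=(t,1,t-1),\\
BC&=(1,t,t+1), & BD&=(1,t,t-1)
\end{aligned}
\end{equation}
are flat. With $\kappa=\alpha/\beta$, the ratios are as follows.
\begin{equation}\label{ratios}
\begin{array}{r|ccccc}
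 & A & B & C & D & E\\ \hline
b\,\rho_1 & 1 & t & \beta/(t+1) & \beta/(t-1) & 1\\
a\,\rho_2 & t & 1 & \alpha/(t+1) & \alpha/(t-1) & 1\\
(a/b)\,\rho_3 & t & 1/t & \kappa & \kappa & 1
\end{array}
\end{equation}
We will always have $\kappa\notin\{t,1/t,1\}$. Then the last row shows that $C$ and $D$ are the only triples with $\rho_3=a/b$. As $C$ and $D$ are not proportional, it also shows that no two of the five triples are.

Table \ref{tab} lists all products not in \eqref{always}, for the three choices of parameters made below. The entries marked ``flat'' will be verified exactly. The others are rounded to two decimals. In each of these the largest number differs from the sum of the other two by more than $0.2$, so none of them is flat.

\begin{table}[ht]
\small
\[
\begin{array}{l|c|c|c}
 & n=22 & n=26 & n=23\\ \hline
AB=(t/\alpha,\,t/\beta,\,1) & \text{flat} & (0.42,1.20,1) & \text{flat}\\
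CD=(\alpha,\,\beta,\,t^2-1) & (4.73,1.27,2) & \text{flat} & \text{flat}\\
AA=(t^2/\alpha,\,1/\beta,\,1) & (0.63,0.79,1) & (0.86,0.58,1) & (2.56,0.78,1)\\
BB=(1/\alpha,\,t^2/\beta,\,1) & (0.21,2.37,1) & (0.20,2.47,1) & (1.56,1.28,1)\\
CC=(\alpha,\,\beta,\,(t+1)^2) & (4.73,1.27,7.46) & (4.95,1.71,9.35) & (0.64,1.28,5.20)\\
DD=(\alpha,\,\beta,\,(t-1)^2) & (4.73,1.27,0.54) & (4.95,1.71,1.12) & (0.64,1.28,0.08)\\ \hline
AE=(t/\alpha,\,1/\beta,\,1) & & \text{flat} & \\
BE=(1/\alpha,\,t/\beta,\,1) & & \text{flat} & \\
CE=(1,\,1,\,t+1) & & (1,1,3.06) & \\
DE=(1,\,1,\,t-1) & & (1,1,1.06) & \\
EE=(1/\alpha,\,1/\beta,\,1) & & (0.20,0.58,1) &
\end{array}
\]
\caption{The remaining products. The triple $E$ is used only for $n=26$.\label{tab}}
\end{table}

\subsection{$(22_4)$}

Take $S=\{A,B,C,D\}$ with
\[ t=\sqrt3,\qquad \alpha=t(t+1),\qquad \beta=t(t-1). \]
The product $AB$ is flat because
\[ \frac t\beta-\frac t\alpha=\frac1{t-1}-\frac1{t+1}=\frac2{t^2-1}=1. \]
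Let $(r_1,r_2,r_3)=(t/b,\,t/a,\,a/b)$. None of these equals $1$, since $\alpha>t^2>\beta$. We have $\kappa=(t+1)/(t-1)>t$, and the first two rows of \eqref{ratios}, restricted to $S$, are $(1,t,t/\kappa,t)$ and $(t,1,t,t\kappa)$. The marks $1$ and $2$ are at the entries equal to $t$. Hence the complete list of partners and marks is
\[
\begin{array}{r|c|c|c|c}
 & A & B & C & D\\ \hline
\text{partners} & B,C,D & A,C,D & A,B & A,B\\
\text{marks} & 2 & 1 & 2,3 & 1,3
\end{array}
\]
and Proposition \ref{crit} gives a $4$-regular set of $22$ points.

\subsection{$(26_4)$}

Take $S=\{A,B,C,D,E\}$ with
\[ t=\sqrt{2+\sqrt5}\approx2.0582,\qquad \alpha=\frac{t^2+1}{t-1},\qquad \beta=\frac{t^2+1}{t+1}. \]
The products $AE$ and $BE$ are flat because
\[ \frac t\alpha+\frac1\beta=\frac{t(t-1)+(t+1)}{t^2+1}=1,\qquad
\frac t\beta-\frac1\alpha=\frac{t(t+1)-(t-1)}{t^2+1}=1. \]
Since $(t^2-1)^2=6+2\sqrt5=2(t^2+1)$, the product $CD$ is flat as well:
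\[ \alpha-\beta=\frac{2(t^2+1)}{t^2-1}=t^2-1. \]
Let $(r_1,r_2,r_3)=(1/b,\,1/a,\,a/b)$. None of these equals $1$, since $\alpha>\beta>1$. Again $\kappa=(t+1)/(t-1)>t$. With $s=(t^2+1)/(t^2-1)$ we have $1<s<\kappa$, and the first two rows of \eqref{ratios} are $(1,t,s/\kappa,s,1)$ and $(t,1,s,s\kappa,1)$. The marks $1$ and $2$ are at the entries equal to $1$. Hence the complete list of partners and marks is
\[
\begin{array}{r|c|c|c|c|c}
 & A & B & C & D & E\\ \hline
\text{partners} & C,D,E & C,D,E & A,B,D & A,B,C & A,B\\
\text{marks} & 1 & 2 & 3 & 3 & 1,2
\end{array}
\]
and Proposition \ref{crit} gives a $4$-regular set of $26$ points. This proves Theorem \ref{main}. \qed

\subsection{$(23_4)$}

The family also yields a real, and hence a complex, $(23_4)$ configuration. Take
\[ t=\frac{1+\sqrt{17}}4\approx1.2808,\qquad \alpha=t/2,\qquad \beta=t, \]
so that $t^2-1=t/2$ and $\kappa=1/2<1/t$. Then $AB=(2,1,1)$ and $CD=(t/2,t,t/2)$ are flat. Thus the partners of each of $A,B,C,D$ are exactly the other three. We claim that the set of $23$ points
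\[ X=[A]\cup[B]\cup[C]\cup[D]\cup N_1(1/b)\cup N_1(b)\cup N_3(a/b)\cup\{(1:0:0)\} \]
is $4$-regular.

The first four entries $1$, $t$, $t/(t+1)$, $t/(t-1)$ in the first row of \eqref{ratios} are distinct. So among the four triples only $A$ has $\rho_1=1/b$, and only $B$ has $\rho_1=t/b=b$. Since $b\ne1$ and $a\ne b$, Lemma \ref{count} gives the following counts of orthogonal points in $X$.
\begin{enumerate}
\item A point of $[A]$, $[B]$, $[C]$ or $[D]$ has three from the partners, and one more in $N_1(1/b)$, $N_1(b)$, $N_3(a/b)$ or $N_3(a/b)$, respectively.
\item A point of $N_3(a/b)$ has two in $[C]$ and two in $[D]$.
\item A point of $N_1(1/b)$ has two in $[A]$, one in $N_1(b)$, and $(1:0:0)$. Likewise, a point of $N_1(b)$ has two in $[B]$, one in $N_1(1/b)$, and $(1:0:0)$.
\item The point $(1:0:0)$ has the four points of $N_1(1/b)\cup N_1(b)$.
\end{enumerate}
This proves the claim.

\begin{remar}
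This last configuration is due to Lu: the projectivity $(x:y:z)\mapsto(\sqrt2\,x:y:z)$ carries it to the one in \cite[Theorem 1(B)]{Lu26}.
\end{remar}

\end{document}
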